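\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\epsilon}
\newcommand{\w}{\omega}
\newcommand{\dx}{\partial_x}
\newcommand{\dy}{\partial_y}
\newcommand{\dY}{\partial_Y}
\newcommand{\dt}{\partial_t}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Y}{\langle Y\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
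\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[The Prandtl Expansion with Anisotropic Viscosity]{Validity of the Prandtl Expansion in Sobolev Spaces for the Navier--Stokes Equations with Anisotropic Viscosity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We justify the Prandtl expansion in $L^\infty$, for data of finite smoothness, for the two-dimensional no-slip Navier--Stokes equations whose horizontal and vertical viscosities $\nu_h,\nu_v$ both tend to zero with $\nu_h\ge K\sqrt{\nu_v}$. The result holds for as long as the Prandtl solution stays in the monotone class of Masmoudi and Wong, and $K$ depends only on the limit flow. No concavity, symmetry or smallness of this flow is required. The scale $\sqrt{\nu_v}$ is sharp: for every $c>0$ there is a monotone layer around which the expansion fails by an amount of order one when $\nu_h=c\sqrt{\nu_v}$. The proof carries the cancellation that Masmoudi and Wong found for the Prandtl system over to the Navier--Stokes vorticity. Its defect is of the size of $\sqrt{\nu_v}\,\partial_x^2$, and is absorbed by the horizontal viscosity.
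\end{abstract}

\maketitle
\tableofcontents

%==================================================================
\section{Introduction}\label{s:intro}

In geophysical fluid dynamics the viscous term of the Navier--Stokes equations is commonly taken to be $\nu_h\dx^2+\nu_v\dy^2$, where the two eddy viscosities are small and $\nu_v\ll\nu_h$; see \cite{CDGG}. Suppose that the fluid sticks to a horizontal wall $y=0$ and that both viscosities tend to zero. Formally the flow is then the sum of an Euler flow and a boundary layer of thickness $\sqrt{\nu_v}$. The layer obeys the classical Prandtl system, in which $\nu_h$ no longer appears. Three questions arise:
\begin{itemize}
\item[(a)] Does the flow converge to the Euler flow in the energy norm?
\item[(b)] Is the Prandtl expansion correct for analytic or Gevrey data?
\item[(c)] For which $(\nu_h,\nu_v)$ is it correct for data of finite smoothness?
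\end{itemize}

Question (a) was answered by Masmoudi \cite{Masmoudi98} when $\nu_v/\nu_h\to0$. His proof uses an artificial corrector, in the spirit of Kato \cite{Kato84}, and does not identify the flow inside the layer.

Question (b) has mainly been studied for $\nu_h=\nu_v$. Sammartino and Caflisch \cite{SC98} justified the expansion for analytic data. Maekawa \cite{Maekawa14} did so for vorticity supported away from the wall, and Kukavica, Nguyen, Vicol and Wang \cite{KNVW} for data analytic near the wall. G\'erard-Varet, Maekawa and Masmoudi \cite{GVMM18,GVMM24} proved that concave layers are stable in Gevrey classes.

For question (c), the limit system itself is well understood under Oleinik's monotonicity assumption \cite{OS99,AWXY,MW}. For $\nu_h=\nu_v$, however, the expansion is unstable in Sobolev spaces; see Grenier \cite{Grenier00}, Grenier, Guo and Nguyen \cite{GGN}, and Grenier and Nguyen \cite{GN19}. Sobolev justifications are known for steady flows \cite{GVM19,GI} and in the presence of a tangential magnetic field \cite{LXY}. For anisotropic viscosity they are known when $\nu_h$ is kept fixed, see Tao \cite{Tao} and Chen, Wang and Zhang \cite{CWZ}, and for symmetric flows, see Galbiati, Mazzucato and Montalto \cite{GMM}. For general flows the energy method gives a stability constant $e^{Ct/\nu_h}$, so it stops working as soon as $\nu_h\ll1/|\log\nu_v|$. We know of no earlier justification of the unsteady nonlinear Prandtl expansion, at finite regularity and without symmetry, in which $\nu_h$ vanishes like a power of $\nu_v$.

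In this paper we locate the threshold in (c) for monotone layers. We prove that the expansion holds in $L^\infty$, with error $O(\nu_h)$, when
\[
\nu_h\ge K\sqrt{\nu_v},
\]
where $K$ depends on the Euler and Prandtl flows. In particular it holds for $\nu_h=\nu_v^\alpha$ with any $0<\alpha<\frac12$. We also prove that for $\nu_h=c\sqrt{\nu_v}$, with any given $c>0$, it can fail by an amount of order one, without external force. Thus no universal constant can replace $K$.

The main tool is due to Masmoudi and Wong \cite{MW}; a related unknown was found independently in \cite{AWXY}. If $\Omega>0$ is the vorticity of the layer, then subtracting $\dY\Omega/\Omega$ times the velocity equation from the vorticity equation removes the loss of a tangential derivative. In \cite{MW} this is used to solve the Prandtl system, and no Navier--Stokes limit is treated. We also borrow three other ideas. The boundary condition for the vorticity goes back to Anderson \cite{Anderson}. The splitting of the vorticity into a layer part and an outer part follows Maekawa \cite{Maekawa14}. The lifting of the vorticity flux by a parabolic sublayer is used in \cite{GVMV,GVMM24}. Our instability result uses the scaling of Grenier \cite{Grenier00}, but it is proved by compactness instead of a high order expansion.

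The results are stated in section \ref{s:main}, and the method is explained in section \ref{s:outline}. Section \ref{s:approx} contains the approximate solution and the equations for the remainder, which is estimated in section \ref{s:uniform}. The two theorems are proved in sections \ref{s:proof} and \ref{s:instab}. Elementary inequalities and computations are collected in appendices \ref{s:appA}--\ref{s:appC}.

%==================================================================
\section{Main Results}\label{s:main}

We write $\eta:=\nu_h$, $\e:=\sqrt{\nu_v}$ and $\T:=\R/2\pi\Z$, and we fix a constant horizontal vector $\bu_\infty$. In $\T\times\R^+$ we consider
\begin{equation}\label{e:NS}
\left\{\begin{aligned}
\dt\bu^\NS+\bu^\NS\cdot\nabla\bu^\NS+\nabla p^\NS&=\eta\,\dx^2\bu^\NS+\e^2\dy^2\bu^\NS,\\
\dv\bu^\NS&=0,\\
\bu^\NS|_{y=0}=0,\qquad \lim_{y\to+\infty}\bu^\NS&=\bu_\infty,\qquad \bu^\NS|_{t=0}=\bu_0 .
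\end{aligned}\right.
\end{equation}
All pressures are periodic in $x$. Let $\bu_0$ be divergence free and vanish on the wall, with $\bu_0-\bu_\infty$ and $\dx\bu_0$ in $H^1$. By the classical two-dimensional theory, \eqref{e:NS} has a unique global strong solution. It is smooth for $t>0$, and
\begin{equation}\label{e:strong}
\bu^\NS-\bu_\infty,\ \dx\bu^\NS\in C([0,T];H^1)\cap L^2(0,T;H^2)\qquad\text{for all }T .
\end{equation}

Our conventions are $\curl\bu:=\dy u_1-\dx u_2$ and $\nabla^\perp:=(\dy,-\dx)$. We denote by $\cK\zeta$ the divergence free field which has curl $\zeta$, is tangent to the wall and vanishes at infinity. The layer variable is $Y:=y/\e$. For $f=f(x,Y)$ we set
\[
\Y:=1+Y,\qquad \|f\|_{L^2_\gamma}:=\|\Y^\gamma f\|_{L^2(dx\,dY)},\qquad \cK_\e f:=\cK\big[\e^{-1}f(x,y/\e)\big].
\]

Let $(\bu^E,p^E)$ solve the Euler equations, with $\bu^E=\bu_\infty+\cK\zeta^E$, and let $U^E:=u^E_1|_{y=0}$. The corresponding Prandtl system is
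\begin{equation}\label{e:Prandtl}
\left\{\begin{aligned}
&\dt U+U\dx U+V\dY U=\dY^2U-\dx p^E|_{y=0},\qquad V=-\int_0^Y\dx U,\\
&U|_{Y=0}=0,\qquad \lim_{Y\to+\infty}U=U^E .
\end{aligned}\right.
\end{equation}
Its vorticity $\Omega:=\dY U$ satisfies
\begin{equation}\label{e:Omega}
\dt\Omega+U\dx\Omega+V\dY\Omega=\dY^2\Omega,\qquad \dY\Omega|_{Y=0}=\dx p^E|_{y=0}.
\end{equation}

\begin{defn}[Monotone Pair]\label{d:pair}
We call $(\bu^E,U)$ a \emph{monotone pair} on $[0,T]$ if $\zeta^E\in L^\infty(0,T;H^6)$ has bounded support, and there are $\sigma\ge6$ and $M\ge1$ such that on $[0,T]\times\T\times\R^+$
\begin{align}
\Omega\ge M^{-1}\Y^{-\sigma},\qquad |\dx^i\dY^j\Omega|&\le M\Y^{-\sigma-j}\quad\text{for }i+j\le2,\label{e:H1}\\
|\dx^i\dY^j\Omega|&\le M\Y^{-6-j}\quad\text{for }i+j\le6.\label{e:H2}
\end{align}
\end{defn}

\begin{rem}[Examples]
Condition \eqref{e:H1} is the pointwise condition in the definition of the class $H^{s,\gamma}_{\sigma,\delta}$ of \cite{MW}. Condition \eqref{e:H2} follows from the weighted Sobolev bound in that class when $s\ge8$ and $\gamma\ge6$. Hence the Prandtl solutions constructed in \cite{MW} with these indices, under a smooth Euler flow with $U^E>0$ and compactly supported vorticity, give monotone pairs. Our proofs use only definition \ref{d:pair}.
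\end{rem}

We consider initial data of the form
\begin{equation}\label{e:data}
\bu_0=\bu^E|_{t=0}+\cK_\e\big(\Omega|_{t=0}+\w_0\big),\qquad \bu_0|_{y=0}=0,
\end{equation}
and we measure the perturbation $\w_0=\w_0(x,Y)$ by
\[
\delta:=\|\w_0\|_{L^2_4}+\|\dx\w_0\|_{L^2_2}.
\]

\begin{thm}[Validity of the Prandtl Expansion]\label{t:main}
Let $(\bu^E,U)$ be a monotone pair on $[0,T]$. There are constants $K\ge1$, $c_0\in(0,1]$ and $C$, depending only on the pair and on $T$, with the following property. If
\[
0<K\e\le\eta\le c_0\qquad\text{and}\qquad\delta\le c_0\sqrt\eta,
\]
then the solution of \eqref{e:NS} with datum \eqref{e:data} satisfies
\begin{equation}\label{e:main}
\sup_{0\le t\le T}\Big\|\bu^\NS-\bu^E-\Big(U\big(t,x,\tfrac y\e\big)-U^E(t,x),\,0\Big)\Big\|_{L^\infty(\T\times\R^+)}\le C(\eta+\delta).
\end{equation}
Moreover, the wall shear stress satisfies
\begin{equation}\label{e:friction}
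\big\|\e\,\dy u_1^\NS|_{y=0}-\Omega|_{Y=0}\big\|_{L^2(0,T;L^\infty(\T))}\le C(\eta+\delta).
\end{equation}
\end{thm}

\begin{rem}[Initial Data]
There are always data \eqref{e:data} with $\delta\le C\e$, and for them the error is $O(\eta)$. Indeed, by lemma \ref{l:BS} the field with $\w_0=0$ has a slip velocity $s(x)$ with $\|s\|_{H^2}\le C\e$. The choice $\w_0=e^{-Y}(1+\e|D|)s$ cancels it. Here and below $|D|$ is the Fourier multiplier $|k|$ in $x$.
\end{rem}

\begin{thm}[Failure of the Expansion for $\eta=c\e$]\label{t:instab}
Let $c_*>0$. There is a monotone pair on $[0,1]$, with $\bu^E\equiv\bu_\infty$ and $U=U(t,Y)$, such that the following holds for each $c\in(0,c_*]$. For $\e=1/n$ and $\eta=c\e$ there are smooth data \eqref{e:data} with $\delta=O(\e^N)$ for every $N$, whose solutions satisfy
\begin{equation}\label{e:instab}
\liminf_{n\to\infty}\ \sup_{0\le t\le\sqrt\e}\big\|\bu^\NS-\big(U(t,y/\e),0\big)\big\|_{L^\infty(\T\times\R^+)}>0 .
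\end{equation}
\end{thm}

\begin{rem}[Scope]
For the layer of theorem \ref{t:instab}, the expansion is thus stable when $\eta/\e$ is a large constant and unstable when $\eta/\e$ is a small constant. We prove nothing in the regime $\eta/\e\to0$, which contains the isotropic case. As in \cite{MW}, the vorticity of our layers decays algebraically.
\end{rem}

Until the end of section \ref{s:proof} we assume $0<\e\le\eta\le1$. The letter $C$ stands for constants which depend only on the monotone pair and on $T$.

%==================================================================
\section{Difficulties and Outline of the Proof}\label{s:outline}

This section explains the proof of theorem \ref{t:main} informally, and defines the norms that are used later. We write velocity fields as $\bu=(u,\e v)$, so that $\bu\cdot\nabla=u\dx+v\dY$. There are three obstacles to estimating the difference between $\bu^\NS$ and its expansion:
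\begin{itemize}
\item[(i)] the vorticity $\w$ of the difference is forced by $v\,\dY\Omega$, and $v=-\int_0^Y\dx u$ costs one $x$-derivative; absorbing it in the horizontal dissipation produces the factor $e^{Ct/\eta}$;
\item[(ii)] the cancellation which removes this term belongs to the Prandtl system, where the pressure is given and the vorticity is $\dY u$; neither is true for \eqref{e:NS};
\item[(iii)] the unknown pressure acts as a vorticity flux on the wall, and an $L^2$ estimate of its effect is too weak when $\eta$ is comparable to $\e$.
\end{itemize}

To deal with (i), we set
\[
Jf(x,Y):=-\int_Y^{+\infty}f(x,Y')\,dY'
\]
and follow \cite{MW} in replacing $\dx\w$ by
\[
g:=\dx\w-\frac{\dY\Omega}{\Omega}\,\dx J\w .
\]
Note that $g$ contains $J\w$ and not the true velocity. The two differ by a term of the size of $\e\,\dx\w$. Hence the part of $v\,\dY\Omega$ which survives the cancellation has the size of $\e\,\dx^2\w$, and the same turns out to be true for the pressure gradient on the wall. These terms account for (ii). They are dominated by $\eta\,\dx^2\w$ exactly when $\eta\ge K\e$.

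To understand (iii), let
\[
\Lambda:=(1-\eta\,\dx^2)^{1/2}.
\]
A flux $h$ creates a sublayer of thickness $\Lambda^{-1}$, whose vorticity has size $\Lambda^{-2}h$ in $L^1_Y$ and $\Lambda^{-3/2}h$ in $L^2_Y$. For $h\sim\e k^2$ only the first quantity is bounded by $\e/\eta$. We shall therefore split this sublayer off from $g$ and measure it in $L^1_Y$, which is all that the Biot--Savart law needs.

Let $\hat f(k,Y)$ denote the Fourier coefficients of $f$ in $x$. We define
\[
\|f\|_{\cA^s}^2:=\sum_{k\in\Z}(1+k^2)^s\|\hat f(k,\cdot)\|_{L^1(dY)}^2,\qquad
\|f\|_{\cB^s}^2:=\sum_{k\in\Z}(1+k^2)^s\|\hat f(k,\cdot)\|_{L^\infty}^2 .
\]
The second norm is the same in the variables $y$ and $Y$. We write $f|_0$ for the trace on the wall, and $\varpi:=(Y/\Y)^{1/2}$. The two parts of our energy are
\begin{align}
E_0(t)^2&:=\sup_{[0,t]}\|\w\|_{L^2_4}^2+\int_0^t\Big\{\eta\|\dx\w\|_{L^2_4}^2+\|\dY\w\|_{L^2_4}^2\Big\},\label{e:E0}\\
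[w]_t^2&:=\sup_{[0,t]}\Big\{\|\Y w\|_{\cA^0}^2+\|\varpi w\|_{L^2_2}^2\Big\}
+\int_0^t\Big\{\eta\|\Y w\|_{\cA^1}^2+\|w\|_{L^2_2}^2+\|w|_0\|_{L^2(\T)}^2\Big\},\label{e:E1}
\end{align}
and the energy itself is
\begin{equation}\label{e:E}
E(t):=\eta+E_0(t)+[\dx\w]_t .
\end{equation}
In this norm the nonlinear terms cost a factor $\eta^{-1/2}$, while the expansion has an error $O(\eta)$. For this reason no higher order boundary layer has to be constructed.

%==================================================================
\section{Approximate Solution and Remainder Equations}\label{s:approx}

In this section we build an approximate solution $\bu^a$, and we split the vorticity of $\bu^\NS-\bu^a$ into a layer part and an outer part.

Let $\Phi:=J^2\Omega$, and define
\[
\bu^\ell:=\nabla^\perp(\e\Phi)=(U-U^E,\,-\e\,\dx\Phi),\qquad \bu^p:=-\nabla^\perp e^{-y|D|}(\Phi|_0).
\]
The field $\bu^\ell+\e\bu^p$ is tangent to the wall, and its curl is $\e^{-1}(\Omega+\e^2\dx^2\Phi)$. Therefore
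\begin{equation}\label{e:KOmega}
\cK_\e\Omega=\bu^\ell+\e\bu^p-\e^2\cK_\e\dx^2\Phi .
\end{equation}
The outer vorticities $\zeta^0$ and $\zeta^1$ are defined, with $\bu^0:=\bu_\infty+\cK\zeta^0$, by
\begin{equation}\label{e:zeta01}
\left\{\begin{aligned}
(\dt+\bu^0\cdot\nabla-\eta\dx^2)\zeta^0&=0,&\zeta^0|_{t=0}&=\zeta^E|_{t=0},\\
(\dt+\bu^0\cdot\nabla-\eta\dx^2)\zeta^1&=-(\cK\zeta^1+\bu^p)\cdot\nabla\zeta^0,&\zeta^1|_{t=0}&=0 .
\end{aligned}\right.
\end{equation}
No boundary condition is needed, since both the drift and the diffusion are tangent to the wall. The classical theory of the two-dimensional Euler equations (see for instance \cite{MB}) applies uniformly in $\eta$. Indeed, $\eta\dx^2$ commutes with all derivatives, has the good sign in $L^p$ and $H^s$ estimates, and creates no boundary term. Thus $\zeta^0$ is bounded in $L^1\cap L^\infty$, the field $\bu^0$ is bounded, and the supports of $\zeta^0,\zeta^1$ stay in a fixed strip $y\le C$. The logarithmic bound on $\nabla\bu^0$ and the $H^s$ energy estimates then give, on $[0,T]$,
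\begin{equation}\label{e:zetabounds}
\|\zeta^0\|_{H^6}+\|\zeta^1\|_{H^5}\le C,\qquad\|\zeta^0-\zeta^E\|_{H^4}\le C\eta .
\end{equation}
Here we used that $\bu^p$ is bounded in $H^5$, by \eqref{e:H2}.

Our approximate solution is
\[
\zeta^a:=\zeta^0+\e\zeta^1,\qquad \bu^a=(u^a,\e v^a):=\bu_\infty+\cK\zeta^a+\cK_\e\Omega .
\]
Its errors in the layer, in the outer region and on the wall are
\begin{align*}
R^i&:=(u^a-U)\dx\Omega+(v^a-V)\dY\Omega-\eta\dx^2\Omega+\e\,\bu^\ell\cdot\nabla\zeta^a,\\
R^o&:=\big(\dt+(\bu^a-\bu^\ell)\cdot\nabla-\eta\dx^2-\e^2\dy^2\big)\zeta^a,\\
h^a&:=\dx\cP(\bu^a\otimes\bu^a-\bu^E\otimes\bu^E)-\e|D|(\Omega+\e\zeta^a)|_0-\e^2\dy\zeta^a|_0 ,
\end{align*}
where $\cP$ is the wall pressure operator of lemma \ref{l:pressure}.

\begin{lem}[Accuracy of the Approximation]\label{l:approx}
On $[0,T]$ we have
\begin{gather}
\|\bu^a\|_{\cB^3}\le C,\qquad\|\bu^a-\bu^E-(U-U^E,0)\|_{\cB^3}\le C\eta,\label{e:ua}\\
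|\dx^j(u^a-U)|\le C(\eta+\e Y),\qquad|\dx^j(v^a-V)|\le C\eta\Y^2\qquad(j=0,1),\label{e:Taylor}\\
\|R^i\|_{L^2_4}+\|\dx R^i\|_{L^2_4}+\|h^a\|_{H^1(\T)}\le C\eta,\qquad\|R^o\|_{L^1\cap L^\infty}\le C\e^2.\label{e:residual}
\end{gather}
\end{lem}

\begin{proof}
Estimate \eqref{e:ua} follows from \eqref{e:KOmega}, \eqref{e:zetabounds}, \eqref{e:H2} and lemma \ref{l:BS}. For $j\le2$ we have $|\dx^j(u_1^E-U^E)|\le Cy$, so the first bound in \eqref{e:Taylor} holds for $j\le2$. The second follows from $v^a-V=-\int_0^Y\dx(u^a-U)$.

On the support of $\zeta^a$ we have $\e\Y\le C$, hence $|\bu^\ell|+|\dx\bu^\ell|\le C\Y^{-5}$ there. Together with \eqref{e:H2} and \eqref{e:Taylor}, this gives $|R^i|+|\dx R^i|\le C\eta\Y^{-5}$.

By \eqref{e:ua}, the entries of $\bu^a\otimes\bu^a-\bu^E\otimes\bu^E$ are sums of terms which are $O(\eta)$ in $\cB^3$, and of terms $b\,J\Omega$ with $\|b\|_{\cB^3}\le C$. The latter are bounded in $\cA^3$. So \eqref{e:Pbound} gives the bound on $h^a$. Finally, by \eqref{e:KOmega} and \eqref{e:zeta01},
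\[
R^o=\e^2\big\{(\cK\zeta^1+\bu^p)\cdot\nabla\zeta^1-\cK_\e\dx^2\Phi\cdot\nabla\zeta^a-\dy^2\zeta^a\big\},
\]
and the braces are bounded and supported in $y\le C$.
\end{proof}

We turn to the remainder $\bu=(u,\e v):=\bu^\NS-\bu^a$. The vorticity $\xi:=\curl\bu^\NS$ satisfies $\cN\xi=0$, where
\[
\cN:=\dt+\bu^\NS\cdot\nabla-\eta\dx^2-\e^2\dy^2=\dt+u^\NS\dx+v^\NS\dY-\eta\dx^2-\dY^2 .
\]
Let $h:=(\e^2\dy\xi-\dY\Omega-\e^2\dy\zeta^a)|_0$. We define first $\w(t,x,Y)$ and then $\zeta(t,x,y)$ by the linear problems
\begin{equation}\label{e:inner}
\left\{\begin{aligned}
&\cN\w+\e\,\dx\zeta^a\,J\w=-u\,\dx\Omega-v\,\dY\Omega-R^i,\\
&\dY\w|_0=h,\qquad\w|_{t=0}=\w_0,
\end{aligned}\right.
\end{equation}
and
\begin{equation}\label{e:outer}
\left\{\begin{aligned}
&\cN\zeta=-\tilde\bu\cdot\nabla\zeta^a-R^o,\qquad\text{where }\tilde\bu:=\bu-(J\w,0),\\
&\dy\zeta|_0=0,\qquad\zeta|_{t=0}=0 .
\end{aligned}\right.
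\end{equation}
For fixed $\e$ and $\eta$ these problems are uniformly parabolic with a bounded drift. The term $\e\,\dx\zeta^aJ\w$ is bounded on $L^2_4$ by lemma \ref{l:Hardy}, and $h\in L^2(0,T;H^{1/2})$ by \eqref{e:strong} and \eqref{e:BC}. Hence they have unique variational solutions, with $\w\in C([0,T];L^2_4)$, $\dx\w\in C([0,T];L^2_2)$ and $\zeta,\dx\zeta\in C([0,T];L^2)$. The gradients of these functions are square integrable in time with values in the same spaces. This justifies the energy estimates below, and shows that $E(t)$ is finite and continuous.

By \eqref{e:Omega}, the function $\e^{-1}(\Omega+\w)+\zeta^a+\zeta$ is annihilated by $\cN$. It has the same initial and Neumann data as $\xi$. Consequently
\begin{equation}\label{e:split}
\xi=\e^{-1}(\Omega+\w)+\zeta^a+\zeta,\qquad\bu=\cK_\e\w+\cK\zeta .
\end{equation}
Inserting this into \eqref{e:BC}, we find that $h=h^a+h^r$, where
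\begin{equation}\label{e:hr}
h^r:=\dx\cP(\bu^a\otimes\bu+\bu\otimes\bu^a+\bu\otimes\bu)-\e|D|\w|_0-\e^2|D|\zeta|_0 .
\end{equation}
Lebesgue norms of $\zeta$ are always taken with respect to $dx\,dy$.

%==================================================================
\section{Uniform Estimates on the Remainder}\label{s:uniform}

This section is devoted to the following estimate, from which theorem \ref{t:main} follows quickly.

\begin{prop}[Uniform Energy Inequality]\label{p:uniform}
Let $t\in[0,T]$ be such that $E(t)\le\sqrt\eta$, and set
\[
\vartheta:=\frac\e\eta+\frac{E(t)}{\sqrt\eta}.
\]
Then
\begin{equation}\label{e:uniform}
E(t)^2\le C\Big\{\eta^2+\delta^2+\int_0^tE(\tau)^2\,d\tau+\vartheta^2E(t)^2\Big\}.
\end{equation}
\end{prop}

In subsection \ref{ss:linear} we prove a linear estimate, which is the only place where monotonicity is used. In subsection \ref{ss:velocity} we bound the velocity and the wall flux by $E$. We combine these results in subsection \ref{ss:energy}. All time norms are taken over $(0,t)$.

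\subsection{Estimate on the Linearized Prandtl Equation}\label{ss:linear}

Let
\[
\cD:=\dt+U\dx+V\dY-\eta\dx^2-\dY^2 .
\]
For a function $w$ we write $q:=Jw$ and $r:=-\int_0^Y\dx q$, and we consider
\begin{equation}\label{e:lin}
\left\{\begin{aligned}
&\cD w+w\,\dx U+q\,\dx\Omega+r\,\dY\Omega=f_0+\dx f_1+\dY f_2,\qquad f_2|_0=0,\\
&\dY w|_0=H:=h_0+\dx h_1 .
\end{aligned}\right.
\end{equation}

\begin{prop}[Linear Estimate]\label{p:linear}
Let $w\in C([0,t];L^2_2)$, with $\dx w,\dY w\in L^2(0,t;L^2_2)$, be a variational solution of \eqref{e:lin} with $H\in L^2(0,t;H^{-1/2})$. Then $[w]_t^2\le C\mathcal F$, where
\[
\mathcal F:=\|w(0)\|_{L^2_2}^2+\int_0^t\Big\{\|f_0\|_{L^2_2}^2+\frac1\eta\|f_1\|_{L^2_2}^2+\|f_2\|_{L^2_2}^2+\|h_0\|_{L^2}^2+\frac1\eta\|h_1\|_{L^2}^2\Big\}.
\]
\end{prop}

\begin{proof}
\underline{Step 1:} (Cancellation)
Let $a:=\dY\Omega/\Omega$. By \eqref{e:H1},
\begin{equation}\label{e:abounds}
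|a|+|\dx a|+|\dY a|\le C\Y^{-1},\qquad|\dx\Omega|\le C\Omega .
\end{equation}
Set $g:=w-aq$, $q_0:=q|_0$, $f_0':=f_0-w\,\dx U$ and $f:=f_0'+\dx f_1+\dY f_2$. In appendix \ref{s:appC} we derive the equations
\begin{equation}\label{e:g}
\left\{\begin{aligned}
\cD g&=f-aJf+2g\,\dY a+\eta\,\dx(q\,\dx a)+\eta\,\dx a\,\dx q,\\
\dY g|_0&=H-(\dY a+a^2)q_0-ag|_0,\\
(\dt-\eta\dx^2)q_0&=H+J(f_0'+\dx f_1)|_0 .
\end{aligned}\right.
\end{equation}
They do not contain $r$. Since $g=\Omega\,\dY(q/\Omega)$, we can recover $q$ by
\begin{equation}\label{e:recover}
q=\Omega\Big\{\frac{q_0}{\Omega|_0}+\int_0^Y\frac g\Omega\Big\}.
\end{equation}

\underline{Step 2:} (Removal of the Sublayer)
Let $G$ solve
\begin{equation}\label{e:G}
(\dt+U\dx-\eta\dx^2-\dY^2)G=0,\qquad\dY G|_0=H,\qquad G|_{t=0}=0 .
\end{equation}

\begin{claim}\label{c:G}
We have
\begin{multline*}
\sup_{[0,t]}\Big\{\|G\|_{\cA^0}^2+\|Y^{1/2}G\|_{L^2}^2\Big\}\\
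+\int_0^t\Big\{\eta\|G\|_{\cA^1}^2+\|G\|_{L^2}^2+\|Y\dY G\|_{L^2}^2+\|G|_0\|_{L^2}^2\Big\}\le C\int_0^t\|\Lambda^{-1}H\|_{L^2}^2 .
\end{multline*}
\end{claim}

We postpone the proof of the claim. Its right hand side is at most $C\mathcal F$, because $\|\Lambda^{-1}H\|_{L^2}\le\|h_0\|_{L^2}+\eta^{-1/2}\|h_1\|_{L^2}$.

Fix $\chi\in C_c^\infty([0,2))$ with $\chi=1$ on $[0,1]$, and put $g^r:=g-\chi(Y)G$. Then $g^r(0)=g(0)$, and
\begin{equation}\label{e:gr}
\cD g^r=F_0+\dx F_1+\dY f_2+\eta\,\dx a\,\dx q,\qquad\dY g^r|_0=-(\dY a+a^2)q_0-a(G+g^r)|_0,
\end{equation}
where
\begin{align*}
F_0&:=f_0'-aJf_0'+\dx a\,Jf_1-af_2+2g\,\dY a-V\dY(\chi G)+2\chi'\dY G+\chi''G,\\
F_1&:=f_1-aJf_1+\eta\,q\,\dx a .
\end{align*}
Let us abbreviate
\[
e^2:=\|q_0\|_{L^2}^2+\|g^r\|_{L^2_2}^2,\qquad
d^2:=\eta\|\dx q_0\|_{L^2}^2+\eta\|\dx g^r\|_{L^2_2}^2+\|\dY g^r\|_{L^2_2}^2 .
\]
We insert $g=\chi G+g^r$ in \eqref{e:recover}. The functions $\chi/\Omega$ and $\dx(\chi/\Omega)$ are bounded in $\cB^1$. So lemma \ref{l:AB} gives
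\[
\sup_Y\Big\|\dx^j\int_0^Y\frac{\chi G}{\Omega}\Big\|_{L^2(\T)}\le C\|G\|_{\cA^j}\qquad(j=0,1).
\]
For the contribution of $g^r$ we use $\Omega\asymp\Y^{-\sigma}$, the bound $|\dx\Omega|\le C\Omega$, and the second inequality of \eqref{e:Hardy} with $\gamma=2-\sigma$. We obtain
\begin{equation}\label{e:qbound}
\|q\|_{L^2_1}\le C\{e+\|G\|_{\cA^0}\},\qquad\sqrt\eta\,\|\dx q\|_{L^2_1}\le C\{e+d+\sqrt\eta\,\|G\|_{\cA^1}\}.
\end{equation}
By \eqref{e:abounds}, the function $w^r:=w-\chi G=g^r+aq$ therefore satisfies
\begin{equation}\label{e:wr}
\|w^r\|_{L^2_2}\le C\{e+\|G\|_{\cA^0}\},\qquad\sqrt\eta\,\|\dx w^r\|_{L^2_2}\le C\{e+d+\sqrt\eta\,\|G\|_{\cA^1}\}.
\end{equation}

\underline{Step 3:} (Energy Estimate)
Let $\rho^2$ be the sum of the integrand in $\mathcal F$, of the integrand on the left in claim \ref{c:G}, and of $\|G\|_{\cA^0}^2$. Then $\int_0^t\rho^2\le C\mathcal F$. By \eqref{e:abounds} and \eqref{e:Hardy}, the operators $aJ$ and $\dx a\,J$ are bounded on $L^2_2$. Using also $|V|\le CY$, \eqref{e:qbound} and \eqref{e:wr}, we get
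\[
\|f_0'\|_{L^2_2}+\|F_0\|_{L^2_2}+\eta^{-1/2}\|F_1\|_{L^2_2}\le C(e+\rho),\qquad
\|\eta\,\dx a\,\dx q\|_{L^2_2}\le C(e+d+\rho).
\]
We multiply \eqref{e:gr} by $\Y^4g^r$ and $\eqref{e:g}_3$ by $q_0$, and integrate by parts. Since $\dx U+\dY V=0$ and $|V|\le CY$, the transport terms contribute at most $Ce^2$. Since $\|g^r|_0\|_{L^2}^2\le2ed$, the boundary term is at most $C(e^2+\rho^2+ed)$. Hence
\[
\frac12\frac{d}{dt}e^2+d^2\le C(e+\rho)(e+\rho+d).
\]
Moreover $e(0)\le C\|w(0)\|_{L^2_2}$. Young's and Gronwall's inequalities give $\sup e^2+\int_0^td^2\le C\mathcal F$.

It remains to write $w=\chi G+w^r$ and $w|_0=(G+g^r)|_0+a|_0\,q_0$. Each term of $[w]_t$ is then bounded by claim \ref{c:G}, \eqref{e:wr} and the inequality $\|\Y f\|_{\cA^0}\le C\|f\|_{L^2_2}$.
\end{proof}

\begin{proof}[Proof of claim \ref{c:G}]
All norms without index are $L^2$ norms. Let $G_1:=\Lambda^{-1/2}G$. We apply $\Lambda^{-1/2}$ to \eqref{e:G} and multiply by $G_1$. By lemma \ref{l:comm} the transport term contributes at most $C\|G_1\|^2$, so
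\[
\frac12\frac d{dt}\|G_1\|^2+\|\Lambda G_1\|^2+\|\dY G_1\|^2\le C\|G_1\|^2+\|\Lambda^{-1}H\|\,\|G|_0\| .
\]
The trace inequality for each Fourier mode gives $\|G|_0\|^2\le2\|\Lambda G_1\|\|\dY G_1\|$. Therefore
\begin{equation}\label{e:G1}
\sup_{[0,t]}\|G_1\|^2+\int_0^t\big\{\|\Lambda G_1\|^2+\|\dY G_1\|^2+\|G|_0\|^2\big\}\le C\int_0^t\|\Lambda^{-1}H\|^2 .
\end{equation}

Next, $YG$ vanishes on the wall and satisfies $(\dt+U\dx-\eta\dx^2-\dY^2)(YG)=-2\dY G$. For $G_2:=\Lambda^{1/2}YG$ we get in the same way
\[
\frac12\frac d{dt}\|G_2\|^2+\|\Lambda G_2\|^2+\|\dY G_2\|^2\le C\|G_2\|^2+2\|\dY G_1\|\,\|\Lambda G_2\| .
\]
Hence, by \eqref{e:G1},
\begin{equation}\label{e:G2}
\sup_{[0,t]}\|G_2\|^2+\int_0^t\big\{\|\Lambda G_2\|^2+\|\dY G_2\|^2\big\}\le C\int_0^t\|\Lambda^{-1}H\|^2 .
\end{equation}
Applying \eqref{e:Carlson} to each Fourier mode and summing, we find
\[
\|G\|_{\cA^0}^2+\|Y^{1/2}G\|^2\le C\|G_1\|\|G_2\|,\qquad\eta\|G\|_{\cA^1}^2\le\|\Lambda G\|_{\cA^0}^2\le C\|\Lambda G_1\|\|\Lambda G_2\| .
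\]
Finally $\|G\|\le\|\Lambda G_1\|$ and $\|Y\dY G\|\le\|\dY G_2\|+\|G\|$. The claim follows from \eqref{e:G1} and \eqref{e:G2}.
\end{proof}

\subsection{Estimates on the Velocity and the Wall Flux}\label{ss:velocity}

From now on we assume $E:=E(t)\le\sqrt\eta$. We set
\[
v^\flat:=\frac{v}{\varpi\Y}=\frac{v}{\sqrt{Y\Y}} .
\]

\begin{lem}[Controls on the Velocity]\label{l:velocity}
We have
\begin{align}
\|\zeta\|_{L^\infty L^\infty}+\|\bu\|_{L^\infty L^\infty}+\|\bu\|_{L^4\cB^1}&\le CE,\label{e:V1}\\
\|\tilde\bu\|_{L^2\cB^1}+\e^2\|\dx\zeta|_0\|_{L^2L^2}&\le C\e\eta^{-1/2}E,\label{e:V2}\\
\|v^\flat\|_{L^\infty\cB^0}+\eta^{1/4}\|v^\flat\|_{L^4L^\infty}+\eta^{1/2}\|v^\flat\|_{L^2\cB^1}&\le CE.\label{e:V3}
\end{align}
\end{lem}

\begin{proof}
\underline{Step 1:} (Layer Part)
By the definition of $E$,
\begin{equation}\label{e:wA}
\|\Y\w\|_{L^\infty\cA^1}+\sqrt\eta\,\|\Y\w\|_{L^2\cA^2}\le CE .
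\end{equation}
Let $\tilde\bu^i:=\cK_\e\w-(J\w,0)$, so that $\tilde\bu=\tilde\bu^i+\cK\zeta$. By \eqref{e:BS1},
\begin{equation}\label{e:ui}
\|\cK_\e\w\|_{L^\infty\cB^1}\le CE,\qquad\|\tilde\bu^i\|_{L^\infty\cB^0}+\sqrt\eta\,\|\tilde\bu^i\|_{L^2\cB^1}\le C\e E .
\end{equation}
Lemma \ref{l:AB} then gives $\|\tilde\bu^i\|_{L^4L^\infty}\le CZ$, where
\[
Z:=\e\eta^{-1/4}E .
\]
Note that $Z\ge\e^2$, because $E\ge\eta$.

\underline{Step 2:} (Outer Part)
Let $S$ be the right hand side of \eqref{e:outer}. The drift is divergence free and vanishes on the wall, and the Neumann datum is zero. Hence $\|\zeta(\tau)\|_{L^p}\le\int_0^\tau\|S\|_{L^p}$ for $1\le p\le\infty$. Since $\nabla\zeta^a$ is bounded and has bounded support, \eqref{e:residual} and \eqref{e:BS2} give
\[
\|S\|_{L^1\cap L^\infty}\le C\big\{\|\tilde\bu^i\|_{L^\infty}+\|\zeta\|_{L^1\cap L^\infty}+\e^2\big\}.
\]
By Gronwall's inequality and the $L^2$ energy estimate,
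\begin{equation}\label{e:zeta}
\|\zeta\|_{L^\infty(L^1\cap L^\infty)}+\sqrt\eta\,\|\dx\zeta\|_{L^2L^2}+\|S\|_{L^2L^2}\le CZ .
\end{equation}
Consequently, by \eqref{e:BS2},
\[
\|\cK\zeta\|_{L^\infty L^\infty}\le CZ,\qquad\|\cK\zeta\|_{L^4\cB^1}\le C\eta^{-1/4}Z=C\e\eta^{-1/2}E .
\]
With \eqref{e:ui}, this proves \eqref{e:V1} and the bound on $\tilde\bu$ in \eqref{e:V2}. Estimate \eqref{e:V3} follows from \eqref{e:BS3}, \eqref{e:wA}, \eqref{e:zeta} and lemma \ref{l:AB}, because $\e^{-1/2}Z\le E$.

\underline{Step 3:} (Trace of the Outer Part)
We have $\cN\dx\zeta=\dx S-\dv(\zeta\,\dx\bu^\NS)$. By \eqref{e:ua} and \eqref{e:BS3}, $\dx\bu^a$ is bounded in $L^\infty$ and $\dx\bu$ is bounded in $L^2(dx\,dy)$. So $\|\zeta\,\dx\bu^\NS\|_{L^2}\le CZ$ by \eqref{e:zeta}. As $\eta\ge\e^2$, the energy estimate for $\dx\zeta$ gives $\e^2\|\nabla\dx\zeta\|_{L^2L^2}\le CZ$. Therefore
\[
\e^4\|\dx\zeta|_0\|_{L^2L^2}^2\le2\e^4\|\dx\zeta\|_{L^2L^2}\|\dy\dx\zeta\|_{L^2L^2}\le C\e^2\eta^{-1/2}Z^2\le CZ^2,
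\]
which completes the proof of \eqref{e:V2}.
\end{proof}

\begin{lem}[Control on the Wall Flux]\label{l:flux}
We have
\begin{equation}\label{e:flux}
\|h^r\|_{L^2L^2}\le C\{\e\eta^{-1/2}E+E^2\}=C\sqrt\eta\,\vartheta E .
\end{equation}
\end{lem}

\begin{proof}
In the terms of \eqref{e:hr} which are linear in $\bu$ we write $\bu=(J\w,0)+\tilde\bu$. We apply the $\cA^2$ bound of \eqref{e:Pbound} to the part containing $J\w$, and the $\cB^1$ bound to the rest. By lemma \ref{l:AB} and \eqref{e:ua},
\[
\|h^r\|_{L^2}\le C\big\{\e\|\Y\w\|_{\cA^2}+\|\tilde\bu\|_{\cB^1}+\|\bu\|_{\cB^1}^2\big\}+\e\|\dx\w|_0\|_{L^2}+\e^2\|\dx\zeta|_0\|_{L^2}.
\]
Now use \eqref{e:wA}, \eqref{e:V1}, \eqref{e:V2} and \eqref{e:E1}.
\end{proof}

\subsection{Weighted Energy Estimates}\label{ss:energy}

\begin{proof}[Proof of proposition \ref{p:uniform}]
\underline{Step 1:} (Estimate on $\w$)
Here we can afford to lose one $x$-derivative, so no cancellation is needed. At a time $\tau\le t$, lemma \ref{l:velocity} on $[0,\tau]$, \eqref{e:H2} and \eqref{e:residual} give
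\[
\|u\,\dx\Omega+v\,\dY\Omega+R^i\|_{L^2_4}\le C\{\|u\|_{L^\infty}+\|v^\flat\|_{\cB^0}+\eta\}\le CE(\tau).
\]
Since $\e\Y\le C$ on the support of $\zeta^a$, we also have
\[
\|\e\,\dx\zeta^aJ\w\|_{L^2_4}\le C\|J\w\|_{L^2_3}\le C\|\w\|_{L^2_4}.
\]
We multiply \eqref{e:inner} by $\Y^8\w$ and integrate by parts. Using $|v^\NS|\le(C+|v^\flat|)\Y$ and the trace inequality, we get
\[
\frac d{dt}\|\w\|_{L^2_4}^2+\eta\|\dx\w\|_{L^2_4}^2+\|\dY\w\|_{L^2_4}^2
\le C\{1+\|v^\flat\|_{L^\infty}\}\|\w\|_{L^2_4}^2+CE(\tau)^2+C\|h\|_{L^2}^2 .
\]
By \eqref{e:V3}, $\int_0^t\|v^\flat\|_{L^\infty}\le C\eta^{-1/4}E\le C$. Gronwall's inequality, \eqref{e:residual} and \eqref{e:flux} yield
\begin{equation}\label{e:E0est}
E_0(t)^2\le C\Big\{\eta^2+\delta^2+\int_0^tE(\tau)^2d\tau+\vartheta^2E^2\Big\}.
\end{equation}

\underline{Step 2:} (Equation for $\dx\w$)
Define
\begin{gather*}
u^b:=J\w,\qquad v^b:=-\int_0^Y\dx u^b,\qquad u':=u-u^b,\qquad v':=v-v^b=-\int_0^Y\dx u',\\
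\bar u:=(u^a-U)+u,\qquad\bar v:=(v^a-V)+v .
\end{gather*}
Thus $u'$ is the first component of $\tilde\bu$. We have $\cN\w=\cD\w+\dx(\bar u\w)+\dY(\bar v\w)$ and $\bar v|_0=0$. Differentiating \eqref{e:inner} in $x$, we see that $w:=\dx\w$ solves \eqref{e:lin} with $h_0=\dx h^a$, $h_1=h^r$ and
\begin{align*}
f_0&=-\dx R^i-\dx V\,\dY\w-u^b\,\dx^2\Omega-v^b\,\dx\dY\Omega,\\
f_1&=-\dx(\bar u\w)-u'\dx\Omega-v'\dY\Omega-\e\,\dx\zeta^a\,u^b,\\
f_2&=-\dx(\bar v\w).
\end{align*}

\begin{claim}\label{c:sources}
We have
\begin{align}
\|f_0\|_{L^2L^2_2}^2&\le C\Big\{E_0(t)^2+\int_0^tE(\tau)^2d\tau\Big\},\label{e:f0}\\
\|f_1\|_{L^2L^2_2}&\le C\sqrt\eta\,\vartheta E,\label{e:f1}\\
\|f_2\|_{L^2L^2_2}&\le C\vartheta E.\label{e:f2}
\end{align}
\end{claim}

Granting the claim, proposition \ref{p:linear}, \eqref{e:residual} and \eqref{e:flux} give
\[
[\dx\w]_t^2\le C\Big\{\eta^2+\delta^2+E_0(t)^2+\int_0^tE(\tau)^2d\tau+\vartheta^2E^2\Big\}.
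\]
Together with \eqref{e:E0est}, this proves \eqref{e:uniform}.
\end{proof}

\begin{proof}[Proof of claim \ref{c:sources}]
We use that $\sup_Y\|f(\cdot,Y)\|_{L^2(\T)}\le C\|f\|_{\cB^0}$, and that $\|f\|_{L^\infty(\T)}^2\le C\|f\|_{L^2}\|f\|_{H^1}$.

\medskip\noindent\underline{Proof of \eqref{e:f0}:}
Since $|\dx V|\le CY$ and $\|u^b\|_{\cB^1}\le\|\w\|_{\cA^1}$, we have
\[
\|f_0\|_{L^2_2}\le C\{\eta+\|\dY\w\|_{L^2_3}+\|\w\|_{\cA^1}\}.
\]
We square this and integrate in time.

\medskip\noindent\underline{Proof of \eqref{e:f1}:}
By \eqref{e:Taylor},
\[
\|\dx((u^a-U)\w)\|_{L^2_2}\le C\big\{\eta\|\w\|_{L^2_3}+\eta\|\dx\w\|_{L^2_2}+\e\|\dx\w\|_{L^2_3}\big\}.
\]
We estimate the middle term by \eqref{e:E1} and the other two by \eqref{e:E0}. The $L^2$ norm in time is at most $C(\eta+\e\eta^{-1/2})E$. Next, by \eqref{e:H2} and \eqref{e:V2},
\[
\|u'\dx\Omega+v'\dY\Omega+\e\,\dx\zeta^au^b\|_{L^2L^2_2}\le C\big\{\|\tilde\bu\|_{L^2\cB^1}+\e\|\w\|_{L^2L^2_3}\big\}\le C\e\eta^{-1/2}E .
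\]
For the nonlinear term we have
\[
\|\dx(u\w)\|_{L^2_2}\le\|u\|_{L^\infty}\|\dx\w\|_{L^2_2}+C\|u\|_{\cB^1}\|\w\|_{L^2_2}^{1/2}\big\{\|\w\|_{L^2_2}+\|\dx\w\|_{L^2_2}\big\}^{1/2}.
\]
By \eqref{e:V1} and \eqref{e:E1}, its $L^2$ norm in time is at most $CE^2$. Since $\eta\le E$, these three bounds give \eqref{e:f1}.

\medskip\noindent\underline{Proof of \eqref{e:f2}:}
By \eqref{e:Taylor} and \eqref{e:E0},
\[
\|\dx((v^a-V)\w)\|_{L^2L^2_2}\le C\eta\big\{\|\w\|_{L^2L^2_4}+\|\dx\w\|_{L^2L^2_4}\big\}\le C\sqrt\eta\,E\le C\vartheta E .
\]
Next, $\|\varpi\dx\w\|_{L^2_3}^2\le\|\varpi\dx\w\|_{L^2_2}\|\dx\w\|_{L^2_4}$, and so $\|\varpi\dx\w\|_{L^4L^2_3}\le C\eta^{-1/4}E$. By \eqref{e:V3},
\[
\|v\,\dx\w\|_{L^2L^2_2}\le\|v^\flat\|_{L^4L^\infty}\|\varpi\dx\w\|_{L^4L^2_3}\le C\eta^{-1/2}E^2 .
\]
Finally, at each time
\[
\int_0^\infty\varpi^2\Y^6\|\w\|_{L^\infty(\T)}^2\,dY\le C\|\w\|_{L^2_4}\big\{\|\w\|_{L^2_2}+\|\varpi\dx\w\|_{L^2_2}\big\}\le CE^2 .
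\]
Hence $\|\w\,\dx v\|_{L^2L^2_2}\le CE\|v^\flat\|_{L^2\cB^1}\le C\eta^{-1/2}E^2$. This proves \eqref{e:f2}.
\end{proof}

%==================================================================
\section{Proof of the Main Theorem}\label{s:proof}

Let $C_1\ge1$ be the constant in \eqref{e:uniform}. Choose $c_1\in(0,1]$ with $4C_1c_1^2\le\frac12$, and set $K:=1/c_1$. Assume $\eta\ge K\e$. On any interval $[0,t_*]\subseteq[0,T]$ on which $E\le c_1\sqrt\eta$ we have $\vartheta\le2c_1$, so the last term of \eqref{e:uniform} is absorbed by the left hand side. Gronwall's inequality then gives
\begin{equation}\label{e:final}
E(t)\le C_2(\eta+\delta)\qquad\text{for }t\in[0,t_*],
\end{equation}
with $C_2$ independent of $t_*$. After increasing $C_2$, the bound $E(0)\le C_2(\eta+\delta)$ holds directly by \eqref{e:E}.

Choose $c_0$ so that $C_2(\sqrt{c_0}+c_0)\le c_1/2$. Under the hypotheses of theorem \ref{t:main}, the right hand side of \eqref{e:final} is then at most $\frac12c_1\sqrt\eta$. Since $E$ is continuous, \eqref{e:final} holds with $t_*=T$.

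Estimate \eqref{e:main} now follows from $\bu^\NS=\bu^a+\bu$, \eqref{e:ua} and \eqref{e:V1}. On the wall $\xi=\dy u_1^\NS$, so by \eqref{e:split}
\[
\e\,\dy u_1^\NS|_0-\Omega|_0=\w|_0+\e(\zeta^a+\zeta)|_0 .
\]
The first term is bounded in $L^2(0,T;H^1(\T))$ by $CE(T)$. The second is bounded uniformly by $C\e$, thanks to \eqref{e:zetabounds} and \eqref{e:V1}. This proves \eqref{e:friction} and theorem \ref{t:main}. \qed

%==================================================================
\section{Instability at the Threshold}\label{s:instab}

In this section we prove theorem \ref{t:instab}. In the variables $(\tau,X,Y):=(t,x,y)/\e$, system \eqref{e:NS} with $\eta=c\e$ has horizontal viscosity $c$ and vertical viscosity $\e$. We first choose a monotone profile which is unstable for the limit $\e=0$. We then pass to \eqref{e:NS}, using the compactness provided by the horizontal viscosity. Norms without index are those of $L^2(\T\times\R^+;dX\,dY)$.

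\subsection{An Unstable Monotone Profile}

Let $\mathcal H$ be the closure in $L^2$ of the divergence free fields in $C_c^\infty(\T\times(0,\infty))$. Let $\mathbb P$ be the orthogonal projection on $\mathcal H$, and let $\mathcal H_k$ be the $k$-th Fourier mode of $\mathcal H$. For a profile $U_0$ with $U_0(0)=0$ and $U_0'\in L^1\cap L^2$, we define on $\mathcal H_k$
\[
A_k\bb:=-ik\,\mathbb P(U_0\bb)-\mathbb P(b_2U_0',0).
\]
The first term is bounded and skew-adjoint. The second is compact, because $\|\dY b_2\|=|k|\|b_1\|$ and $U_0'\in L^2$. By the analytic Fredholm theorem, the spectrum of $A_k$ off the imaginary axis consists of isolated eigenvalues. Moreover $A_k$ depends continuously, in operator norm, on $U_0'\in L^1\cap L^2$.

We start from Rayleigh's piecewise linear shear layer (see \cite{DR}), with $U_0'=\mathbf 1_{[1,2]}$. Let $\Gamma(Y,Y'):=\frac12(e^{-|Y-Y'|}-e^{-Y-Y'})$ and $\phi:=\alpha_1\Gamma(\cdot,1)+\alpha_2\Gamma(\cdot,2)$. The field $\nabla^\perp(\phi e^{iX})$ is an eigenvector of $A_1$ with eigenvalue $-i\lambda$ if $(U_0-\lambda)(\phi''-\phi)=U_0''\phi$. This equation reads
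\[
\begin{pmatrix}\Gamma(1,1)&\Gamma(1,2)\\-\Gamma(1,2)&1-\Gamma(2,2)\end{pmatrix}\begin{pmatrix}\alpha_1\\\alpha_2\end{pmatrix}=\lambda\begin{pmatrix}\alpha_1\\\alpha_2\end{pmatrix}.
\]
The discriminant is $\frac14(e^{-2}+e^{-4})^2-(e^{-1}-e^{-3})^2<0$. Hence $A_1$ has an eigenvalue with positive real part.

This remains true if $U_0'$ is replaced by a function $\Omega_0$ close to it in $L^1\cap L^2(\R^+)$. We take $\Omega_0$ smooth, even and positive on $\R$, and equal to a multiple of $|Y|^{-7}$ for large $|Y|$. Since $A_1$ is linear in $U_0$, after multiplying $\Omega_0$ by a large constant we may assume that $A_1$ has an eigenvalue $z_0$ with $\operatorname{Re}z_0>c_*$.

From now on $U_0'=\Omega_0$. We set $\Omega:=e^{t\dY^2}\Omega_0$, $U:=\int_0^Y\Omega$ and $\bu^E:=\bu_\infty:=(U_0(+\infty),0)$. Convolution with the heat kernel preserves algebraic upper and lower bounds for $t\le1$, so this is a monotone pair on $[0,1]$. The shear flow $(U(t,y/\e),0)$ solves \eqref{e:NS} exactly.

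Fix $c\in(0,c_*]$ and let $L_k:=A_k-ck^2$. The positive real parts of the spectra of all the $L_k$ form a countable set. Choose $\beta\in(0,\operatorname{Re}z_0-c)$ outside this set. Let $\Pi\ne0$ be the spectral projection of $L_1$ for $\{\operatorname{Re}z>\beta\}$. Splitting the spectrum of the bounded operator $L_k$ along the line $\operatorname{Re}z=\beta$, we obtain:
\begin{itemize}
\item[(I)] a solution of $\partial_\tau\bw=L_k\bw$ with $\|\bw(\tau)\|\le e^{\beta\tau}$ for all $\tau\in\R$ is zero;
\item[(II)] a solution of $\partial_\tau\bw=L_1\bw$ with $\|\bw(\tau)\|\le e^{\beta\tau}$ for all $\tau\ge0$ has $\Pi\bw(0)=0$.
\end{itemize}
By density, there is a real divergence free $\bb_0\in C_c^\infty(\T\times(0,\infty))$ with $\|\bb_0\|=1$, whose first Fourier mode is not annihilated by $\Pi$.

\subsection{Nonlinear Instability}

\begin{proof}[Proof of theorem \ref{t:instab}]
Let $\e=1/n$ and $\delta_n:=\exp(-n^{1/4})$. We take
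\[
\bu_0:=(U_0(ny),0)+\delta_n\bb_0(nx,ny).
\]
This datum has the form \eqref{e:data} with $\delta\le Cn\delta_n$. The solution is $2\pi$-periodic in $X$. The difference $\bb_n:=\bu^\NS-(U,0)$ vanishes on the wall and satisfies
\begin{equation}\label{e:b}
\partial_\tau\bb_n+U\partial_X\bb_n+(b_{n,2}\Omega,0)+\dv(\bb_n\otimes\bb_n)+\nabla p=c\,\partial_X^2\bb_n+\e\,\dY^2\bb_n,
\end{equation}
where $U$ and $\Omega$ are evaluated at $(\e\tau,Y)$. Hence
\begin{equation}\label{e:benergy}
\frac12\frac d{d\tau}\|\bb_n\|^2+c\|\partial_X\bb_n\|^2\le-\iint\Omega\,b_{n,1}b_{n,2}.
\end{equation}
Suppose that \eqref{e:instab} is false. Along a subsequence we then have
\begin{equation}\label{e:contra}
\sup_{0\le\tau\le\sqrt n}\|\bb_n(\tau)\|_{L^\infty}\to0 .
\end{equation}

\underline{Step 1:} (Normalization)
Let $m_n$ be the maximum of $e^{-\beta\tau}\|\bb_n(\tau)\|$ on $[0,\sqrt n]$, attained at $\tau_n$. Since $\Omega\in L^1_Y$, \eqref{e:benergy} and \eqref{e:contra} give $\|\bb_n(\tau)\|^2\le C(1+\tau)$. As $m_n\ge\delta_n$, it follows that $\tau_n=O(n^{1/4})$. Passing to a further subsequence, we are in one of two cases. In Case I, $\tau_n\to\infty$, and we set $s_n:=\tau_n-1$. In Case II, $\tau_n$ is bounded, and we set $s_n:=0$. Define
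\[
\bw_n(\tau):=\frac{\bb_n(s_n+\tau)}{m_ne^{\beta s_n}}\qquad\text{for }-s_n\le\tau\le\sqrt n-s_n .
\]
Then $\|\bw_n(\tau)\|\le e^{\beta\tau}$, with equality at $\theta_n:=\tau_n-s_n$, and $\theta_n$ is bounded. The intervals of definition exhaust $\R$ in Case I and $[0,\infty)$ in Case II.

\underline{Step 2:} (Weak Limit)
We test \eqref{e:b} with a divergence free $\varphi\in C_c^\infty(\T\times(0,\infty))$. This shows that the functions $\langle\bw_n,\varphi\rangle$ are locally Lipschitz, uniformly in $n$. So, along a subsequence, $\bw_n(\tau)\rightharpoonup\bw(\tau)$ in $\mathcal H$ for every $\tau$. In the limit the nonlinear term disappears by \eqref{e:contra}, and so does $\e\dY^2$. Moreover $(U,\Omega)\to(U_0,\Omega_0)$ uniformly, because $t\le n^{-1/2}$. Hence the $k$-th mode of $\bw$ solves $\partial_\tau\bw=L_k\bw$ for every $k$, and $\|\bw(\tau)\|\le e^{\beta\tau}$.

In Case I we get $\bw=0$ from (I). In Case II we have $\bw_n(0)=(\delta_n/m_n)\bb_0$, so (II) forces $\delta_n/m_n\to0$. Thus $\|\bw_n(0)\|\to0$, and again $\bw=0$.

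\underline{Step 3:} (Contradiction)
Let $\theta:=\sup\theta_n$. We claim that
\begin{equation}\label{e:production}
\int_0^\theta\Big|\iint\Omega\,w_{n,1}w_{n,2}\Big|\,d\tau\to0 .
\end{equation}
We may replace $\Omega$ by $\Omega_0$, and the inner integral is a sum over Fourier modes. By \eqref{e:benergy}, $\int_0^\theta\|\partial_X\bw_n\|^2$ is bounded. So the modes $|k|>k_0$ contribute $O(k_0^{-2})$, uniformly in $n$. On each fixed $\mathcal H_k$ the map $\bb\mapsto\Omega_0b_2$ is compact. So the contribution of each fixed mode tends to zero, by Step 2 and dominated convergence. This proves \eqref{e:production}.

By \eqref{e:benergy} and \eqref{e:production},
\[
e^{2\beta\theta_n}=\|\bw_n(\theta_n)\|^2\le\|\bw_n(0)\|^2+o(1).
\]
This gives $e^{2\beta}\le1$ in Case I and $1\le0$ in Case II. Both are false, so \eqref{e:instab} holds.
\end{proof}

%==================================================================
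\appendix
\section{Calculus Inequalities}\label{s:appA}

The inequalities in the first lemma are classical.

\begin{lem}[Hardy, Trace and Carlson Inequalities]\label{l:Hardy}
We have
\begin{equation}\label{e:Hardy}
\|Jf\|_{L^2_{\gamma-1}}\le C_\gamma\|f\|_{L^2_\gamma}\ \text{ if }\gamma>\tfrac12,\qquad
\Big\|\int_0^Yf\Big\|_{L^2_{\gamma-1}}\le C_\gamma\|f\|_{L^2_\gamma}\ \text{ if }\gamma<\tfrac12 .
\end{equation}
For functions on $\R^+$ we have $|f(0)|^2\le2\|f\|_{L^2}\|f'\|_{L^2}$ and
\begin{equation}\label{e:Carlson}
\|f\|_{L^1}^2+\|Y^{1/2}f\|_{L^2}^2\le C\|f\|_{L^2}\|Yf\|_{L^2}.
\end{equation}
\end{lem}

\begin{lem}[The Spaces $\cA^s$ and $\cB^s$]\label{l:AB}
For integers $s\ge0$, with $s':=\max\{s,1\}$,
\begin{gather*}
\|Jf\|_{\cB^s}+\Big\|\int_0^Yf\Big\|_{\cB^s}\le2\|f\|_{\cA^s},\qquad\|Jf\|_{\cA^s}\le\|Yf\|_{\cA^s},\qquad\|\Y f\|_{\cA^0}\le C\|f\|_{L^2_2},\\
\|bf\|_{\cA^s}\le C_s\|b\|_{\cB^{s'}}\|f\|_{\cA^s},\qquad\|bf\|_{\cB^s}\le C_s\|b\|_{\cB^{s'}}\|f\|_{\cB^s},\\
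\|f\|_{L^\infty}^2\le C\|f\|_{\cB^0}\|f\|_{\cB^1},\qquad\|f\|_{\cB^s}\le C_s\sum_{j\le s+1}\|\dx^jf\|_{L^\infty}.
\end{gather*}
\end{lem}

\begin{proof}
The first line holds mode by mode. For the products and the $L^\infty$ bound, replace each $\hat f(k,\cdot)$ and $\hat b(k,\cdot)$ by its norm in $Y$, and apply the corresponding inequalities for $H^s(\T)$ to the resulting nonnegative sequences. The last bound follows from $|k|^j|\hat f|\le\|\dx^jf\|_{L^\infty}$.
\end{proof}

\begin{lem}[Commutator Estimate]\label{l:comm}
For $s=\pm\frac12$, uniformly in $\eta\in(0,1]$,
\[
\|[\Lambda^s,b]\dx f\|_{L^2(\T)}\le C\|b\|_{H^3(\T)}\|\Lambda^sf\|_{L^2(\T)} .
\]
\end{lem}

\begin{proof}
Let $m(k):=(1+\eta k^2)^{s/2}$. By Young's inequality it is enough to show that
\[
|m(k)-m(l)|\,|l|\le C(1+|k-l|)^2m(l).
\]
If $|k-l|\le|l|/2$, this follows from the mean value theorem and $|k\,m'(k)|\le m(k)$. Otherwise we use $|l|\le2|k-l|$ and $m(k)\le C(1+|k-l|)^{1/2}m(l)$.
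\end{proof}

%==================================================================
\section{The Biot--Savart Law and the Wall Pressure}\label{s:appB}

\begin{lem}[Biot--Savart Estimates]\label{l:BS}
For $\w=\w(x,Y)$, $\zeta=\zeta(x,y)$ and integers $s\ge0$,
\begin{gather}
\|\cK_\e\w\|_{\cB^s}\le C\|\w\|_{\cA^s},\qquad\|\cK_\e\w-(J\w,0)\|_{\cB^s}\le C\e\|Y\w\|_{\cA^{s+1}},\label{e:BS1}\\
\|\cK\zeta\|_{L^\infty}\le C\|\zeta\|_{L^1\cap L^\infty},\qquad
\|\cK\zeta\|_{\cB^{s+1}}^2\le C_s\big\{\|\zeta\|_{L^1}^2+\|\dx^s\zeta\|_{L^2}\|\dx^{s+1}\zeta\|_{L^2}\big\}.\label{e:BS2}
\end{gather}
If $\bu=(u,\e v)=\cK_\e\w+\cK\zeta$ and $v^\flat=v/\sqrt{Y\Y}$, then for $j=0,1$
\begin{equation}\label{e:BS3}
\begin{aligned}
\|\dx\bu\|_{L^2(dx\,dy)}&\le C\{\|\w\|_{\cA^1}+\|\zeta\|_{L^2}\},\\
\|\dx^jv^\flat\|_{\cB^0}&\le C\{\|\w\|_{\cA^{j+1}}+\e^{-1/2}\|\dx^j\zeta\|_{L^2}\}.
\end{aligned}
\end{equation}
\end{lem}

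\begin{proof}
For every $k\in\Z$ we have $\widehat{\cK\zeta}(k,y)=\int_0^\infty\mathbf k(k,y,z)\hat\zeta(k,z)\,dz$, where
\[
\mathbf k=\frac12\Big(\operatorname{sgn}(y-z)\,e^{-|k||y-z|}-e^{-|k|(y+z)},\ \ i\operatorname{sgn}(k)\big(e^{-|k||y-z|}-e^{-|k|(y+z)}\big)\Big).
\]
Each component of $\mathbf k$ is bounded by $e^{-|k||y-z|}$, and each component of $\mathbf k+(\mathbf 1_{z>y},0)$ is bounded by $|k|z$. This gives \eqref{e:BS1}. For $k\ne0$ the $L^2$ norm of $\mathbf k$ in $y$ or in $z$ is at most $C|k|^{-1/2}$. This gives the second bound in \eqref{e:BS2}, and the contribution of $\w$ to the first bound in \eqref{e:BS3}. The first bound in \eqref{e:BS2} holds because the Biot--Savart kernel of the half cylinder is $O(1+\mathrm{dist}^{-1})$.

Finally, $\|\nabla\cK\zeta\|_{L^2}=\|\zeta\|_{L^2}$ mode by mode. So the $k$-th mode of the second component of $\cK\zeta$ is at most $\sqrt{\e Y}\,\|\hat\zeta(k,\cdot)\|_{L^2}$. For the contribution of $\w$ to $v$ we use $\hat v=-ik\int_0^Y\hat u$ and \eqref{e:BS1}. This proves \eqref{e:BS3}.
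\end{proof}

For a symmetric matrix $F(x,y)$ we define a function $\cP F$ on $\T$ by
\[
\widehat{\cP F}(k):=\int_0^\infty|k|e^{-|k|y}\big\{\hat F_{22}-\hat F_{11}+2i\operatorname{sgn}(k)\hat F_{12}\big\}\,dy .
\]

\begin{lem}[Boundary Condition for the Vorticity; cf.\ \cite{Anderson,Maekawa14}]\label{l:pressure}
We have
\begin{equation}\label{e:Pbound}
\|\cP F\|_{H^s(\T)}\le C\min\big\{\|F\|_{\cB^s},\ \e\|F\|_{\cA^{s+1}}\big\}.
\end{equation}
Moreover,
\begin{equation}\label{e:BC}
\e^2(\dy+|D|)\xi|_0=\dx\cP(\bu^\NS\otimes\bu^\NS),\qquad\dY\Omega|_0=\dx\cP(\bu^E\otimes\bu^E).
\end{equation}
\end{lem}

\begin{proof}
Estimate \eqref{e:Pbound} follows from $\int_0^\infty|k|e^{-|k|y}dy\le1$ and $dy=\e\,dY$.

Let $(\bu,p)$ be the Navier--Stokes or the Euler solution. Then $-\Delta p=\sum_{i,j}\partial_i\partial_j(u_iu_j)$ and $u_2|_0=0$. We multiply the $k$-th mode of this equation, $k\ne0$, by $e^{-|k|y}$ and integrate by parts. This gives
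\[
(\dy+|k|)\hat p|_0=|k|\,\widehat{\cP(\bu\otimes\bu)} .
\]
For the Euler flow $\dy p^E|_0=0$, and we conclude by \eqref{e:Omega}. For the Navier--Stokes flow, evaluating \eqref{e:NS} on the wall gives $\dx p^\NS=\e^2\dy\xi$ and $\dy p^\NS=-\e^2\dx\xi$. This proves the first identity in \eqref{e:BC} for $k\ne0$. For $k=0$ it says that $\dx p^\NS|_0$ has mean zero.
\end{proof}

%==================================================================
\section{Equations for $a$ and $g$}\label{s:appC}

We derive \eqref{e:g}. The computation is the linear version of the one in \cite{MW}.

\medskip\noindent\underline{Equation for $a$:}
Let $\cD_0:=\cD+\eta\dx^2$. By \eqref{e:Omega}, $\cD_0\log\Omega=a^2$. Differentiating in $Y$ and using $\dY U=\Omega$ and $\dY V=-\dx U$, we get
\begin{equation}\label{e:a}
\cD a=2a\,\dY a-\dx\Omega+a\,\dx U-\eta\dx^2a .
\end{equation}

\noindent\underline{Equation for $q$:}
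Since $\dY q=w$ and $\dY r=-\dx q$,
\[
\dY(\cD q+q\,\dx U+r\Omega)=\cD w+q\,\dx\Omega+r\,\dY\Omega=f .
\]
After testing in $(t,x)$, every term in the parentheses is square integrable in $Y$, and so is $Jf=Jf_0'+\dx Jf_1+f_2$. Hence there is no constant of integration, and
\begin{equation}\label{e:q}
\cD q+q\,\dx U+r\Omega=Jf .
\end{equation}
On the wall $U=V=r=f_2=0$ and $\dY^2q=H$. This gives $\eqref{e:g}_3$.

\medskip\noindent\underline{Equation for $g$:}
We have
\[
\cD(aq)=a\cD q+q\cD a-2\eta\,\dx a\,\dx q-2w\,\dY a .
\]
We subtract this from the equation for $w$ and use \eqref{e:q}. The terms containing $r$ add up to $r(a\Omega-\dY\Omega)=0$, and we are left with
\[
\cD g=f-aJf-q\{\dx\Omega-a\,\dx U+\cD a\}+2\eta\,\dx a\,\dx q+2w\,\dY a .
\]
By \eqref{e:a} the braces equal $2a\,\dY a-\eta\dx^2a$, which gives $\eqref{e:g}_1$. Finally $\dY g=\dY w-q\,\dY a-a(g+aq)$, and evaluating on the wall gives $\eqref{e:g}_2$.

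%==================================================================
\end{document}
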